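\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\rt}{\circ}
\newcommand{\ka}{\kappa}
\newcommand{\srw}{\mathrm{SRW}}
\newcommand{\dav}{d_{\mathrm{av}}}
\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\Eb}[1]{\widehat{\mathbf{E}}\left[#1\right]}

\title{A short proof of the lower bound on the spectrum of unimodular networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rahman bounded the spectral radii of the adjacency and Markov operators of a unimodular tree
from below in terms of the degree of its root. We derive these bounds, in a stronger form, by averaging
the first-return identity for closed walks. The argument rests on the mass transport principle and
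the inequality $a+b\geq 2\sqrt{ab}$. Short proofs of the accompanying Alon-Boppana and
volume growth bounds are included.
\end{abstract}

\maketitle

\section{Introduction}

According to the Alon-Boppana theorem \cite{Nilli}, a large connected $d$-regular graph has a second
eigenvalue of size at least $2\sqrt{d-1}-o(1)$. The constant is the spectral radius of the graph's
universal cover, the $d$-regular tree. To extend the theorem to irregular graphs, one needs a lower bound
on the spectral radius of an irregular tree.

Hoory \cite{Hoory} found such a bound for the universal cover of a finite graph without leaves.
Rahman \cite{Rahman} extended it to all unimodular trees without leaves and treated the simple random walk as well.
His proof sorts closed walks by their Dyck paths. For each Dyck path it builds a random closed walk from
the stationary non-backtracking walk, and then computes the entropy of that walk.

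The simplest earlier argument known to us is due to Jiang \cite{Jiang}. It is written for covers of finite graphs,
and it improves the geometric mean in Hoory's bound to an arithmetic mean. Jiang also starts from the
stationary non-backtracking walk. He multiplies the square roots of its path probabilities by the top eigenvector of a
path, evaluates the Rayleigh quotient of the resulting vector on a forest of depth $r$, and lets $r\to\infty$.
Wang and Zhang \cite{WZ} and Polyanskii and Sadykov \cite{PS} adapted this method to weighted graphs.
Related bounds for the simple random walk appear in \cite{Chung,Young}.

We give a proof that needs no auxiliary Markov chain, entropy, path enumeration or test vector, and that never
truncates the tree. Let $g(x,y)$ be the generating function of the closed walks from $y$ that avoid its neighbour $x$.
The first-return identity at a vertex involves $1/g$ on an incoming edge and $g$ on the outgoing edges.
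Mass transport reverses the incoming edge. This places $1/g$ and $g$ on the same edge, where
$a+b\geq2\sqrt{ab}$ eliminates $g$.

The identity itself is classical, and on a regular tree it is the usual way of computing the spectral radius.
Recursions of this kind were used on universal covers by Angel, Friedman and Hoory \cite{AFH}.
Salez \cite{Salez} combined the resolvent recursion with mass transport in order to study spectral atoms.
For covers of finite graphs without leaves, our Proposition \ref{prop:main} follows from the results of
\cite{Jiang,WZ}, which also give estimates at finite radius that we do not consider. Our contribution is the argument.

\subsection{Unimodular networks and mass transport}

All graphs are connected, locally finite and have at least one edge. We write $x\sim y$ for adjacency and
$d_x$ for the degree of $x$. The degree of the root $\rt$ is abbreviated to $d$. Thus $d\geq2$ in a graph without leaves.

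A random rooted graph $(G,\rt)$ is a \emph{unimodular network} if it satisfies the mass transport principle
\begin{equation}\label{eqn:MTP}
\E{\sum_{x\sim\rt}f(x,\rt)}=\E{\sum_{x\sim\rt}f(\rt,x)}
\end{equation}
for every non-negative, measurable, isomorphism invariant function $f(x,y)=f(G,x,y)$.
The customary definition sums over all vertices $x$. It contains \eqref{eqn:MTP} as a special case
and is equivalent to it \cite[Proposition 2.2]{AL}.

\smallskip
\paragraph{\textbf{Spectral radius.}}
Write $W_k(G,x)$ for the set of closed walks of length $k$ from $x$, and $p_k(G,x)$ for the probability that the simple
random walk from $x$ is back at $x$ at time $k$. Set
$$\rho(G)=\lim_{k\to\infty}\E{|W_{2k}(G,\rt)|}^{1/2k},\qquad
\rho_{\srw}(G)=\lim_{k\to\infty}\E{p_{2k}(G,\rt)}^{1/2k}.$$
These expectations are even moments of probability measures, the expected spectral measures at the root,
so both limits exist in $(0,\infty]$.

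\smallskip
\paragraph{\textbf{Local convergence.}}
Finite graphs $G_n$ converge locally to $(G,\rt)$ if, for each $r$, the ball of radius $r$ around a uniform vertex of $G_n$
converges in law to the ball of radius $r$ around $\rt$. A sequence with uniformly bounded degrees has a locally convergent
subsequence, and the limit is unimodular \cite{BS,AL}.

\smallskip
\paragraph{\textbf{Universal cover.}}
Let $T_G$ be the universal cover of $G$, rooted at a lift of $\rt$. The edges at the two roots correspond bijectively, and
lifting commutes with reversing an edge. So \eqref{eqn:MTP} passes from $G$ to $T_G$. Projection preserves degrees and is
injective on walks from the root, which gives
\begin{equation}\label{eqn:cover}
\rho(G)\geq\rho(T_G),\qquad \rho_{\srw}(G)\geq\rho_{\srw}(T_G).
\end{equation}

\subsection{Statement of results}

\begin{theorem}\label{thm:main}
If $(T,\rt)$ is a unimodular tree that almost surely has no leaves, and $\E{d}<\infty$, then
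\begin{align}
\rho(T)&\geq\frac{2\,\E{d\sqrt{d-1}}}{\E{d}}
\geq 2\exp\left\{\frac{\E{d\log\sqrt{d-1}}}{\E{d}}\right\}\geq 2\sqrt{\E{d}-1},\label{eqn:adj}\\
\rho_{\srw}(T)&\geq\frac{2\,\E{\sqrt{d-1}}}{\E{d}}
\geq 2\exp\left\{\frac{\E{d\log\big(\sqrt{d-1}/d\big)}}{\E{d}}\right\}
\geq\frac{2\,\E{d}\sqrt{\E{d}-1}}{\E{d^2}}.\label{eqn:srw}
\end{align}
\end{theorem}

The last two bounds in each line make up the main theorem of \cite{Rahman}, his Theorem 1,
where \eqref{eqn:srw} is stated for bounded degrees. Infinite expectations are allowed here, with $e^{-\infty}=1/\infty=0$.

For a finite graph $G$, let $\mu_G$ and $\mu_G^{\srw}$ be the empirical eigenvalue distributions of its adjacency and Markov
matrices. Let $\sigma_j(G)$ be the $j$-th largest singular value of the adjacency matrix, and let $\dav(G)$ be the average degree.

\begin{theorem}\label{thm:finite}
Suppose that the finite graphs $G_n$ have degrees at most $\Delta$ and that $|G_n|\to\infty$. Fix $\eps>0$.

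I) Adjacency matrix:
$$\liminf_{n\to\infty}\,\mu_{G_n}\left(\left\{|s|>2\sqrt{\dav(G_n)-1}-\eps\right\}\right)>0.$$
Consequently, $\liminf_n\sigma_j(G_n)\geq\liminf_n2\sqrt{\dav(G_n)-1}$ for each $j\geq1$.

II) Simple random walk:
$$\liminf_{n\to\infty}\,\mu^{\srw}_{G_n}\left(\left\{|s|>
\frac{2\,\dav(G_n)\sqrt{\dav(G_n)-1}}{|G_n|^{-1}\sum_{x\in G_n}d_x^2}-\eps\right\}\right)>0.$$
\end{theorem}

This contains Theorems 2(II) and 3 of \cite{Rahman}. The latter assumes that the 2-core contains almost all the vertices,
and Rahman asks how far this can be relaxed. Part II shows that the assumption can be dropped.
A closely related bound for finite graphs with leaves is stated in \cite[Section 4]{WZ}.

The remaining result is Theorem 4 of \cite{Rahman}.

\begin{theorem}\label{thm:vol}
Let $(T,\rt)$ be as in Theorem \ref{thm:main}, and let $S_r$ be the set of vertices at distance $r\geq1$ from the root. Then
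$$\E{|S_r|}\geq\E{d}\exp\left\{(r-1)\frac{\E{d\log(d-1)}}{\E{d}}\right\}\geq\E{d}\,(\E{d}-1)^{r-1}.$$
\end{theorem}

\subsection{Outline of the paper}
Section \ref{sec:pre} fixes notation and records two cases of Jensen's inequality. Section \ref{sec:main} proves
Theorem \ref{thm:main}, using nothing else beyond \eqref{eqn:MTP}. The other two theorems are proved in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Weighted walks}
As in \cite{Rahman}, we use weights to handle both operators at once. A \emph{weight} is a measurable, isomorphism invariant
function $c(x,y)=c(T,x,y)\in(0,\infty)$ of a directed edge. Put $\ka(x,y)=c(x,y)c(y,x)$ and
$$\rho_c(T)=\limsup_{k\to\infty}\,\E{\sum_{w\in W_{2k}(T,\rt)}\,\prod_{i=1}^{2k}c(w_{i-1},w_i)}^{1/2k}.$$
The weight $c\equiv1$ gives $\rho(T)$, and the weight $c(x,y)=1/d_x$ gives $\rho_{\srw}(T)$.

\subsection{Degree-biased averages}
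Suppose that $d\geq2$ and $\E{d}<\infty$, and write $\Eb{X}=\E{dX}/\E{d}$. The function $s\log(s-1)$ has second derivative
$(s-2)/(s-1)^2$, so it is convex on $[2,\infty)$. Jensen's inequality for this function under $\mathbf{E}$, and for the logarithm
under $\widehat{\mathbf{E}}$, gives
\begin{equation}\label{eqn:jensen}
\Eb{\log(d-1)}\geq\log(\E{d}-1),\qquad \Eb{\log d}\leq\log\frac{\E{d^2}}{\E{d}}.
\end{equation}

\section{Spectral radius of unimodular trees}\label{sec:main}

\begin{proposition}\label{prop:main}
For every unimodular tree $(T,\rt)$ with $\E{d}<\infty$, possibly with leaves, and every weight $c$,
$$\rho_c(T)\,\E{d}\geq2\,\E{\sum_{x\sim\rt}\sqrt{(d-1)\,\ka(\rt,x)}}.$$
\end{proposition}

\begin{proof}
We may assume that $\rho_c(T)<\infty$. Fix $t>0$ with $1/t>\rho_c(T)$, and give a walk $w$ of length $n$ the mass
$t^n\prod_{i=1}^nc(w_{i-1},w_i)$. Closed walks in a tree have even length. By the root test, the total mass $Z$ of
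the closed walks from $\rt$ therefore has finite mean, so $Z<\infty$ almost surely.

For $x\sim y$, let $g(x,y)\geq1$ be the total mass of the closed walks from $y$ that never visit $x$, including the walk of length zero.
When $x\sim\rt$, both $g(x,\rt)$ and $t^2\ka(\rt,x)g(\rt,x)$ are masses of sets of closed walks from $\rt$, so both are finite.

Cut a closed walk from $\rt$ at its first return. Since $T$ is a tree, the walks of positive length counted by $g(x,\rt)$ are exactly
the following concatenations: a step to a neighbour $y\neq x$, a walk counted by $g(\rt,y)$, the step back to $\rt$, and a walk counted
by $g(x,\rt)$. Hence
\begin{equation}\label{eqn:return}
g(x,\rt)=1+t^2\sum_{y\sim\rt,\;y\neq x}\ka(\rt,y)\,g(\rt,y)\,g(x,\rt).
\end{equation}
Divide by $g(x,\rt)$ and sum over the $d$ neighbours $x$ of the root. Each $y$ occurs $d-1$ times, so
\begin{equation}\label{eqn:sum}
d=\sum_{x\sim\rt}\frac{1}{g(x,\rt)}+t^2(d-1)\sum_{x\sim\rt}\ka(\rt,x)\,g(\rt,x).
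\end{equation}
Take expectations, apply \eqref{eqn:MTP} to $f=1/g$, and use $a+b\geq2\sqrt{ab}$:
\begin{equation}\label{eqn:key}
\E{d}=\E{\sum_{x\sim\rt}\left(\frac{1}{g(\rt,x)}+t^2(d-1)\,\ka(\rt,x)\,g(\rt,x)\right)}
\geq2t\,\E{\sum_{x\sim\rt}\sqrt{(d-1)\,\ka(\rt,x)}}.
\end{equation}
Now let $1/t$ decrease to $\rho_c(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first inequality in \eqref{eqn:adj} is Proposition \ref{prop:main} with $c\equiv1$.

For $c(x,y)=1/d_x$, the summand in the proposition is $a_\rt b_x$, where $a_x=\sqrt{1-1/d_x}$ and $b_x=1/\sqrt{d_x}$.
As $a$ increases and $b$ decreases with the degree,
$$a_\rt b_x+a_xb_\rt\geq a_\rt b_\rt+a_xb_x.$$
Sum over $x\sim\rt$ and take expectations. By \eqref{eqn:MTP}, the two terms on each side contribute equally, so
$\E{\sum_{x\sim\rt}a_\rt b_x}\geq\E{d\,a_\rt b_\rt}=\E{\sqrt{d-1}}$. This gives the first inequality in \eqref{eqn:srw}.

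The middle inequalities are Jensen's inequality $\Eb{X}\geq\exp\Eb{\log X}$ for $X=\sqrt{d-1}$ and $X=\sqrt{d-1}/d$.
In each case $\log X$ has constant sign, so its mean is defined. The last inequalities follow from \eqref{eqn:jensen},
the one in \eqref{eqn:srw} being trivial when $\E{d^2}=\infty$.
\end{proof}

\section{Alon-Boppana bound and volume growth: proofs of Theorems \ref{thm:finite} and \ref{thm:vol}}\label{sec:app}

\subsection{Proof of Theorem \ref{thm:finite}}
Because \eqref{eqn:sum} holds in the presence of leaves, there is no need to pass to the 2-core.

\begin{lemma}\label{lem:leaves}
Let $(T,\rt)$ be a unimodular tree of bounded degree, possibly with leaves, such that $m=\E{d}\geq2$. Then
$$\rho(T)\geq2\sqrt{m-1},\qquad\rho_{\srw}(T)\geq\frac{2m\sqrt{m-1}}{\E{d^2}}.$$
\end{lemma}

\begin{proof}
Let $\psi(s)=s\sqrt{s-1}$. Proposition \ref{prop:main} gives $m\,\rho(T)\geq2\,\E{\psi(d)}$. For the random walk, take
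$c(x,y)=1/d_x$ and multiply \eqref{eqn:sum} by $d$ before taking expectations. (The same vertex weight is used in \cite{WZ}.)
Applying \eqref{eqn:MTP} to $f(x,y)=d_y/g(x,y)$, we get
$$\E{d^2}=\E{\sum_{x\sim\rt}\left(\frac{d_x}{g(\rt,x)}+t^2(d-1)\frac{g(\rt,x)}{d_x}\right)}\geq2t\,\E{\psi(d)}$$
whenever $1/t>\rho_{\srw}(T)$. Thus $\E{d^2}\rho_{\srw}(T)\geq2\,\E{\psi(d)}$.

It remains to check that $\E{\psi(d)}\geq\psi(m)$. The function $\psi$ is convex on $[2,\infty)$, and its tangent at $2$ is $2(s-1)$.
Replacing $\psi$ on $[1,2]$ by this tangent produces a convex function on $[1,\infty)$ that agrees with $\psi$ at $m$ and at every
positive integer. Jensen's inequality for that function finishes the proof.
\end{proof}

We prove both parts of the theorem together, by the usual comparison of moments. Let $\mu_n$ be the measure in the part under
consideration, and let $b_n-\eps$ be its threshold. Pass to a subsequence along which $\mu_n(\{|s|>b_n-\eps\})$ tends to its
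lower limit and $G_n$ converges locally to some $(G,\rt)$. Connectedness gives $\dav(G_n)\geq2-2/|G_n|$, so $\E{d}\geq2$.
The numbers $b_n$ converge to the corresponding bound $b>0$ in Lemma \ref{lem:leaves} for the tree $T_G$.

The moment $\int s^{2k}\,d\mu_n$ is a normalized trace. It converges to $M_k=\E{|W_{2k}(G,\rt)|}$ in part I and to
$M_k=\E{p_{2k}(G,\rt)}$ in part II. By \eqref{eqn:cover} and Lemma \ref{lem:leaves}, $\lim_kM_k^{1/2k}\geq b$.
Choose $a$ with $\max(b-\eps,0)<a<b$, and then $k$ with $M_k>a^{2k}$. For large $n$ we have $b_n-\eps<a$.
Since $\mu_n$ is supported in $[-\Delta,\Delta]$, it follows that
$$\int s^{2k}\,d\mu_n\leq a^{2k}+\Delta^{2k}\,\mu_n(\{|s|>b_n-\eps\}).$$
So the lower limit in question is at least $(M_k-a^{2k})/\Delta^{2k}>0$. In part I, the number of singular values exceeding
$b_n-\eps$ therefore tends to infinity along the original sequence, which proves the claim about $\sigma_j$. \qed

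\smallskip
\paragraph{\textbf{Remark.}}
Theorem 2(I) of \cite{Rahman} concerns unimodular networks $(G_n,\rt)$ converging locally to $(G,\rt)$ with $\rho(G)<\infty$,
and it does not depend on Theorem \ref{thm:main}. The expected spectral measures $\mu_{G_n}$ converge weakly to $\mu_G$
\cite[Section 2]{Bor}, and $\rho(G)$ is the largest modulus of a point in the support of $\mu_G$. By \eqref{eqn:cover},
$$\liminf_n\mu_{G_n}(\{|s|>\rho(T_G)-\eps\})\geq\mu_G(\{|s|>\rho(T_G)-\eps\})>0.$$
This constant depends on the law of $(G,\rt)$. It cannot be made to depend only on $\eps$, $\rho(G)$ and $\rho(T_G)$, as the notation
in \cite{Rahman} suggests. Indeed, let $G_n=G$ be the 3-regular tree with probability $\delta>0$ and $\mathbb{Z}$ otherwise.
Both radii equal $2\sqrt2$, while for $\eps=1/2$ the mass is at most $\delta$.

\subsection{Proof of Theorem \ref{thm:vol}}
The argument is an inductive form of the averaging used by Alon, Hoory and Linial \cite{AHL}.
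For $x\sim y$, let $n_r(x,y)\geq1$ count the vertices at distance $r$ from $x$ whose path from $x$ begins with the step to $y$.
Then $n_1=1$ and
$$n_{r+1}(x,\rt)=\sum_{y\sim\rt,\;y\neq x}n_r(\rt,y).$$
Apply the arithmetic-geometric mean inequality to these $d-1$ terms, take logarithms, and sum over $x$:
$$\sum_{x\sim\rt}\log n_{r+1}(x,\rt)\geq d\log(d-1)+\sum_{x\sim\rt}\log n_r(\rt,x).$$
Put $L_r=\E{\sum_{x\sim\rt}\log n_r(\rt,x)}\in[0,\infty]$. By \eqref{eqn:MTP}, $L_{r+1}\geq\E{d\log(d-1)}+L_r$, so
$L_r\geq(r-1)\E{d\log(d-1)}$. Jensen's inequality for the probability measure $f\mapsto\E{\sum_{x\sim\rt}f(\rt,x)}/\E{d}$ gives
$$\E{|S_r|}=\E{\sum_{x\sim\rt}n_r(\rt,x)}\geq\E{d}\exp\{L_r/\E{d}\}.$$
This is the first bound, and \eqref{eqn:jensen} gives the second. \qed

\section{Future directions}
The first inequality in \eqref{eqn:adj} is an equality for the $(p,q)$-biregular tree with $p,q\geq2$, whose spectral radius is
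$\sqrt{p-1}+\sqrt{q-1}$ \cite{MW}. In general, for $c\equiv1$, the loss in \eqref{eqn:key} is exactly
$$\E{\sum_{x\sim\rt}\left(g(\rt,x)^{-1/2}-t\sqrt{(d-1)\,g(\rt,x)}\right)^2}.$$
It would be interesting to use this expression to find the sharp rate at which a unimodular tree must approach a biregular one
as that inequality approaches equality.

\end{document}
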